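\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Tra}{Tra}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Schur covers of arbitrary skew braces]{Schur covers of arbitrary skew braces\\ and sharp bounds for the multiplier}
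\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every skew brace, finite or not, has a Schur cover. We classify
the covers as extensions and show that they form part of a single isoclinism class.
For a finite skew brace $Q$, we prove that the exponent of the Schur multiplier
divides $|Q|$, and we find all cases of equality. We also give sharp lower and upper bounds
for the order of the multiplier. Finally, we determine which projective
representations lift to a Schur cover. Some do not, and we construct a larger
extension to which all of them lift.
\end{abstract}

\maketitle

\section*{Introduction}

Braces \cite{Rump} and skew braces \cite{GV} were introduced to study
set-theoretic solutions of the Yang--Baxter equation. A \emph{skew brace} is a
set $Q$ carrying two group structures, $Q_+=(Q,+)$ and $Q_\circ=(Q,\circ)$,
neither assumed abelian, that are related by
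\[
x\circ(y+z)=x\circ y-x+x\circ z.
\]

Letourmy and Vendramin \cite{LV} carried Schur's theory of covering groups over
to finite skew braces. They defined the Schur multiplier $M_b(Q)$ of a finite
skew brace $Q$ and showed that its exponent divides $|Q|^2$. They proved that
$Q$ has a Schur cover, bounded the number of covers, and showed that the covers
are isoclinic. They also proved that the projective representations known as
$(\alpha,\mu)$-representations lift to every cover.

The theory has since grown in several directions. Kanrar, Roelants and Yadav
\cite{KRY} generalized the isoclinism theorem, again for finite skew braces.
Gran, Letourmy and Vendramin \cite{GLV} obtained Hopf formulae. Letourmy
\cite{Let} constructed homology and cohomology in all degrees, compared them
with relative group (co)homology, and identified the Schur covers of finite
perfect skew braces with universal central extensions. Rathee and Yadav
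\cite{RY} recovered the bound $|Q|^2$ from the cohomology of the group
$Q_+\rtimes Q_\circ$. They lowered it to $|Q|$ for trivial and almost trivial
skew braces, and for skew braces of abelian type and odd prime-power order.

In this work we remove the finiteness hypothesis from the main results of
\cite{LV}, and we make them sharp in the finite case. Every skew brace has a
Schur cover, the covers are classified as extensions by an $\Ext$ group, and any
two are isoclinic (Theorems \ref{thm:existence} and \ref{thm:isoclinism}). For
every finite skew brace $Q$, the exponent of $M_b(Q)$ divides $|Q|$
(Theorem \ref{thm:exponent}). Equality holds exactly for cyclic groups and one
explicit family of non-trivial skew braces (Theorem \ref{thm:equality}). If
$|Q|=\prod_pp^{n_p}$, then
\[
|Q^{\ab}|\ \text{ divides }\ |M_b(Q)|,\qquad
|M_b(Q)|\ \text{ divides }\ \prod_p p^{n_p(3n_p-1)/2},
\]
and each bound is attained for every value of $|Q|$ (Theorems \ref{thm:lower}
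and \ref{thm:upper}). The lower bound has no counterpart for groups. It implies
that a finite skew brace has only one Schur cover, as an extension, precisely when it
is perfect (Corollary \ref{cor:number}). From the upper bound we obtain a sharp
form of Wiegold's inequality for skew braces (Corollary \ref{cor:Wiegold}),
improving a bound of \cite{BEKP}. Lastly, we solve the lifting problem for all
projective representations. We characterize those that lift to a Schur cover
(Theorem \ref{thm:lift}) and exhibit one that lifts to no annihilator extension
(Example \ref{exa:56}). We then construct an extension with abelian kernel,
finite if $Q$ is finite, to which they all lift (Theorem \ref{thm:liftall}).

\section{Preliminaries}

Skew braces may be infinite unless we say otherwise. Groups are regarded as
\emph{trivial} skew braces, those whose two operations agree. In a skew brace $Q$ we put
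\[
x*y=-x+x\circ y-y,\qquad [x,y]_+=x+y-x-y.
\]
These elements generate additively an ideal $Q'$, and $Q^{\ab}=Q/Q'$ is an
abelian group. We call $Q$ \emph{perfect} if $Q=Q'$. The \emph{annihilator} of
$Q$ is the ideal
\[
\Ann Q=\{x\in Q:[x,y]_+=x*y=y*x=0\text{ for all }y\in Q\}.
\]

\subsection{Group cohomology}

We refer to \cite{Brown} for standard facts. For a group $A$, let
$\widehat A=\Hom(A,\C^\times)$ and $M(A)=H^2(A,\C^\times)$. Since $\C^\times$ is divisible and
characters separate the points of any abelian group, a homomorphism of abelian
groups is injective (resp.\ surjective) if and only if its dual is surjective
(resp.\ injective).

We often use the following \emph{transfer argument}: if the restriction of a
cohomology class to a subgroup of finite index $i$ has order $r$, then the order
of the class divides $ir$; see \cite[III.9]{Brown}.

The next lemma is due to Schur, Green \cite{Green} and Wiegold \cite{Wiegold}.

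\begin{lem}
\label{lem:classical}
Let $A$ be a finite group.
\begin{enumerate}
\item The number $\exp(A)\exp M(A)$ divides $|A|$.
\item If $|A|=p^n$ with $p$ prime, then $|[A,A]|\,|M(A)|\leq p^{n(n-1)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Cyclic groups have trivial multiplier, so $\exp M(A)$ divides the index of every
cyclic subgroup. The greatest common divisor of these indices is $|A|/\exp(A)$.
This proves (1). By \cite{Wiegold}, a group whose center has index dividing $p^n$ has
commutator subgroup of order at most $p^{n(n-1)/2}$. Applying this to a covering
group of $A$ gives (2).
\end{proof}

\begin{notation}
If a group $H$ acts on a group $B$ by automorphisms, $M(B,H)$ denotes the kernel
of the restriction map $M(B\rtimes H)\to M(H)$.
\end{notation}

For finite $B$ and $H$, Tahara \cite{Tahara} (see also
\cite[Theorem 2.2.5]{Kar}) established an exact sequence
\begin{equation}
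\label{eq:Tahara}
1\longrightarrow H^1(H,\widehat B)\longrightarrow M(B,H)\xrightarrow{\ \Res\ }M(B).
\end{equation}
In particular,
\begin{equation}
\label{eq:exp}
\exp M(B,H)\quad\text{divides}\quad\exp(B^{\ab})\exp M(B).
\end{equation}

\subsection{Annihilator extensions}

The material of this subsection is taken from \cite[\S1]{LV}, where it is stated
without finiteness assumptions. Let $K$ be an abelian group, written
multiplicatively. An \emph{annihilator extension} of $Q$ by $K$ is an exact
sequence of skew braces $0\to K\to E\to Q\to0$ with $K\subseteq\Ann E$. Up to
equivalence, $E$ is the set $K\times Q$ with operations
\[
(k,x)+(l,y)=(kl\alpha(x,y),x+y),\qquad (k,x)\circ(l,y)=(kl\mu(x,y),x\circ y)
\]
for a normalized \emph{factor set} $(\alpha,\mu)$. We write
$E=K\times_{(\alpha,\mu)}Q$. The classes $\overline{(\alpha,\mu)}$ of factor sets modulo
coboundaries form an abelian group $H_b^2(Q,K)$ under pointwise multiplication,
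and this group classifies the extensions up to equivalence.

The \emph{Schur multiplier} of $Q$ is $M_b(Q)=H^2_b(Q,\C^\times)$. It comes with a
homomorphism
\[
\delta_\circ\colon M_b(Q)\to M(Q_\circ),\qquad\overline{(\alpha,\mu)}\mapsto\overline\mu.
\]
If $E$ has class $c\in H_b^2(Q,K)$, its \emph{transgression} is the map
$\Tra\colon\widehat K\to M_b(Q)$, $\chi\mapsto\chi_*c$. By \cite[\S1.4]{LV}, the sequence
\begin{equation}
\label{eq:HS}
\Hom(E,\C^\times)\xrightarrow{\ \Res\ }\widehat K\xrightarrow{\ \Tra\ }M_b(Q)\xrightarrow{\ \Inf\ }M_b(E)
\end{equation}
is exact.

\subsection{The associated semidirect product}

The formula $\theta_x(y)=x\circ y-x$ defines an action of $Q_\circ$ on $Q_+$ by
automorphisms. Let $\Lambda_Q=Q_+\rtimes_\theta Q_\circ$, so that
\[
(a,x)(b,y)=(a+\theta_x(b),x\circ y).
\]
We identify $Q_+$ and $Q_\circ$ with the two coordinate subgroups. The group of
coinvariants of $Q_\circ$ on $Q_+^{\ab}$ is $Q^{\ab}$. Hence
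$\Lambda_Q^{\ab}=Q^{\ab}\times Q_\circ^{\ab}$.

\begin{lem}
\label{lem:construction}
Let $(N,+)$ be a group on which $Q_\circ$ acts by automorphisms, and let
$\pi\colon N\to Q_+$ be a surjective homomorphism with
$\pi(x\cdot u)=\theta_x(\pi(u))$ for all $x\in Q$ and $u\in N$. Then
\[
u\circ v=\pi(u)\cdot v+u
\]
makes $N$ a skew brace and $\pi$ a skew brace homomorphism. If $\ker\pi$ is
central in $(N,+)$ and fixed pointwise by $Q_\circ$, then $\ker\pi\subseteq\Ann N$.
\end{lem}

\begin{proof}
We have $\pi(u\circ v)=\theta_{\pi(u)}(\pi(v))+\pi(u)=\pi(u)\circ\pi(v)$. Hence
\[
(u\circ v)\circ w=(\pi(u)\circ\pi(v))\cdot w+\pi(u)\cdot v+u=u\circ(v\circ w).
\]
The element $0$ is neutral and the maps $v\mapsto u\circ v$ are bijective, so
$(N,\circ)$ is a group. The skew brace identity says that $v\mapsto u\circ v-u$
is additive, which is clear. Under the additional hypotheses,
$k\circ v=v+k=k+v=v\circ k$ for all $k\in\ker\pi$ and $v\in N$.
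\end{proof}

The following comparison is essentially known: see \cite[\S4.3]{Let}, and
\cite[\S3]{RY} for a closely related cocycle formula. We prove it in the form we need.

\begin{pro}
\label{pro:comparison}
There is an isomorphism $\Phi$, natural in $Q$ and $K$, from $H^2_b(Q,K)$ onto the kernel of
the restriction map $H^2(\Lambda_Q,K)\to H^2(Q_\circ,K)$. Consequently,
\[
H_b^2(Q,K)\times H^2(Q_\circ,K)\to H^2(\Lambda_Q,K),\qquad (c,\eta)\mapsto\Phi(c)\Inf(\eta),
\]
is a natural isomorphism.
\end{pro}

\begin{proof}
Let $E=K\times_{(\alpha,\mu)}Q$. The action $\theta$ of $E_\circ$ on $E_+$
factors through $Q_\circ$ and fixes $K$ pointwise. Thus $E_+\rtimes Q_\circ$ is a
central extension of $\Lambda_Q$ by $K$ that splits over $Q_\circ$. Its class
depends only on the class $c$ of $E$, and we call it $\Phi(c)$. The transversal
$(a,x)\mapsto((1,a),x)$ gives the cocycle
\begin{equation}
\label{eq:cocycle}
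((a,x),(b,y))\mapsto\alpha(a,\theta_x(b))\,\mu(x,b)\,\alpha(\theta_x(b),x)^{-1}.
\end{equation}
This formula shows that $\Phi$ is a homomorphism, natural in $Q$ and $K$.

If $\Phi(c)=1$, there is a homomorphism $E_+\rtimes Q_\circ\to K$ that is the
identity on $K$. Its restriction to $E_+$ is additive and $\theta$-invariant.
Since $u\circ v=\theta_u(v)+u$, this restriction is a skew brace homomorphism $E\to K$.
Hence $E$ is equivalent to the direct product $K\times Q$, and $c=1$.

Now let $X$ be a central extension of $\Lambda_Q$ by $K$ that splits over
$Q_\circ$. Then $X=N\rtimes Q_\circ$, where $N$ is the preimage of $Q_+$.
Lemma \ref{lem:construction} turns $N$ into an annihilator extension of $Q$, and
$\Phi$ sends its class to that of $X$. The last assertion follows because
$Q_\circ$ is naturally a retract of $\Lambda_Q$.
\end{proof}

\begin{notation}
We write $H_2^b(Q)$ for the kernel of $H_2(\Lambda_Q,\Z)\to H_2(Q_\circ,\Z)$;
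compare \cite[Remark 4.13]{Let}. The symbol $\Ext$ means $\Ext^1_\Z$.
\end{notation}

\begin{cor}
There is an exact sequence, natural in $K$,
\begin{equation}
\label{eq:UCT}
1\longrightarrow\Ext(Q^{\ab},K)\longrightarrow H_b^2(Q,K)\xrightarrow{\ h\ }\Hom(H_2^b(Q),K)\longrightarrow1.
\end{equation}
In particular, $h$ identifies $M_b(Q)$ with the dual of $H_2^b(Q)$. If $Q$ is
finite, these two groups are finite and isomorphic.
\end{cor}

\begin{proof}
The idempotent endomorphism $(a,x)\mapsto(0,x)$ of $\Lambda_Q$ acts on the
universal coefficient sequence for $H^2(\Lambda_Q,K)$ and splits it into two exact
sequences. The one formed by the kernels is \eqref{eq:UCT}. The remaining claims
hold because $\C^\times$ is divisible and $H_2(\Lambda_Q,\Z)$ is finite for finite $Q$.
\end{proof}

\section{The Schur multiplier}

In this section $Q$ is a finite skew brace, $A=Q_+$ and $G=Q_\circ$. By
Proposition~\ref{pro:comparison} we identify $M_b(Q)$ with $M(A,G)$.

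If $H\leq G$ and $B\leq A$ is $H$-invariant, restriction maps $M_b(Q)$ to
$M(B,H)$. By the transfer argument,
\begin{equation}
\label{eq:transfer}
\exp M_b(Q)\quad\text{divides}\quad[A:B]\,[G:H]\exp M(B,H).
\end{equation}
A \emph{Sylow $p$-pair} $(P,H)$ consists of a Sylow $p$-subgroup $H$ of $G$ and an
$H$-invariant Sylow $p$-subgroup $P$ of $A$. Such pairs exist: intersect $A$ with a Sylow
$p$-subgroup of $\Lambda_Q$ containing $H$. The $p$-part of $M_b(Q)$ then embeds
in $M(P,H)$.

\subsection{The exponent}

\begin{thm}
\label{thm:exponent}
For every finite skew brace $Q$, the exponent of $M_b(Q)$ divides
$\exp(Q_+^{\ab})\exp M(Q_+)$. In particular, it divides $|Q|$.
\end{thm}

\begin{proof}
Apply \eqref{eq:exp} to $M(A,G)$, and then use Lemma \ref{lem:classical}(1).
\end{proof}

Next we determine when the exponent equals $|Q|$.

\begin{exa}
\label{exa:D}
Let $m$ and $k$ be coprime positive integers with $k$ even. We denote by
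$D_{(m,k)}$ the skew brace with additive group $\Z/(m)\times\Z/(k)$ and
\[
(a,i)\circ(b,j)=(a+(-1)^ib,\,i+j).
\]
\end{exa}

\begin{lem}
\label{lem:plane}
If a finite $p$-group $H$ acts on $B=\Z/(p)\times\Z/(p)$, then $\exp M(B,H)$
divides $p$.
\end{lem}

\begin{proof}
There is a non-abelian central extension $\widetilde B$ of $B$ by $\Z/(p)$ to
which the action lifts, with $H$ acting trivially on $\Z/(p)$. If $p$ is odd, $H$
preserves the determinant, and we take $\Z/(p)\times B$ with product
\[
(s,u)(t,v)=(s+t+\det(u,v),u+v).
\]
If $p=2$, then $H$ permutes a basis of $B$. We take
$\widetilde B=\langle s,t\mid s^2,t^2,(st)^4\rangle$, with $H$ permuting $s$ and
$t$ accordingly.

Embed $\Z/(p)$ in $\C^\times$. The extension $\widetilde B\rtimes H$ defines
$c\in M(B,H)$ with $c^p=1$. Since $\widetilde B$ is not abelian, the restriction of
$c$ to $B$ is non-trivial, so it generates $M(B)\simeq\Z/(p)$. By \eqref{eq:Tahara},
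the abelian group $M(B,H)$ is generated by $c$ and $H^1(H,\widehat B)$, and both
are killed by $p$.
\end{proof}

\begin{lem}
\label{lem:cyclic}
If $\exp M_b(Q)=|Q|$, then $A$ is cyclic.
\end{lem}

\begin{proof}
Let $(P,H)$ be a Sylow $p$-pair. Suppose that $P$ has an $H$-invariant subgroup
$B\simeq\Z/(p)\times\Z/(p)$. By \eqref{eq:transfer} and Lemma \ref{lem:plane}, the
$p$-part of $\exp M_b(Q)$ is at most $|P|/p$, a contradiction.

We now use \cite[Lemma 1.4]{Berkovich}: if a normal subgroup of a finite $p$-group $S$
contains no normal subgroup of $S$ isomorphic to $\Z/(p)\times\Z/(p)$, then it is cyclic,
or it is a dihedral, semidihedral or generalized quaternion $2$-group of order at least
$8$. Apply this to $P$ inside $P\rtimes H$. In the last three cases
$\exp(P^{\ab})=2$, and $\exp M(P)\leq2$ by Lemma \ref{lem:classical}(1). Then
$\exp M(P,H)\leq4<|P|$ by \eqref{eq:exp}, again a contradiction.

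Hence all Sylow subgroups of $A$ are cyclic, so $\exp(A)=|A|$ and $M(A)=1$.
Theorem \ref{thm:exponent} gives $\exp(A^{\ab})=|A|$, and therefore $A$ is cyclic.
\end{proof}

\begin{thm}
\label{thm:equality}
A finite skew brace $Q$ satisfies $\exp M_b(Q)=|Q|$ if and only if it is the
trivial skew brace on a cyclic group or it is isomorphic to some $D_{(m,k)}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cyclic} we may assume that $A=\Z/(n)$. Then
$x\circ y=x+\omega(x)y$ for a homomorphism $\omega\colon G\to(\Z/(n))^\times$. By
\eqref{eq:Tahara}, $M_b(Q)\simeq H^1(G,\widehat A)$. The module $\widehat A$ is a copy of
$\Z/(n)$ on which $x$ acts as $\omega(x)^{-1}$.

If $Q$ is trivial, then $H^1(G,\widehat A)=\Hom(A,\widehat A)\simeq\Z/(n)$. If
$Q=D_{(m,k)}$, then $\omega=\omega^{-1}$, so $\widehat A\simeq A$ as $G$-modules. The
identity map $G\to A$ is a $1$-cocycle. Let $C$ be either of the factors $\Z/(m)$ and
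$\Z/(k)$. Restricting the cocycle to $C$ and projecting its values to $C$ gives
$\id\in\Hom(C,C)=H^1(C,C)$. Hence its class has order $mk=n$.

Conversely, suppose that $f\in H^1(G,\widehat A)$ has order $n$. For each $H\leq G$,
the order of $f|_H$ is divisible by $|H|$, by the transfer argument. Moreover, $f|_H$
is fixed under conjugation by $N_G(H)$. For $H=C_G(x)$, conjugation by
$x$ acts on $H^1(H,\widehat A)$ as the scalar $\omega(x)^{-1}$. Therefore
\begin{equation}
\label{eq:centralizer}
\omega(x)\equiv1\pmod{|C_G(x)|}\qquad\text{for all }x\in G.
\end{equation}

Let $p$ be a prime divisor of $n$, let $P$ be the Sylow $p$-subgroup of $A$, and put
$q=|P|$. The set $P$ is closed under $\circ$, so it is also a Sylow subgroup $P_\circ$ of
$G$. We claim that an additive generator $g$ of $P$ generates $P_\circ$. This is
clear if $q=2$, so let $q>2$. The order of $C_G(g)$ is divisible by $p$, and by $4$ if
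$p=2$. By \eqref{eq:centralizer}, an integer $w$ representing $\omega(g)$ satisfies
$w\equiv1\pmod p$, and $w\equiv1\pmod4$ if $p=2$. Hence $1+w+\dots+w^{r-1}$ and $r$ have
the same $p$-adic valuation for all $r\geq1$. The claim follows from
\[
g^{\circ r}=(1+w+\dots+w^{r-1})g.
\]
Thus $P_\circ$ is abelian. By \eqref{eq:centralizer}, it lies in the normal subgroup
\[
L=\{x\in G:\omega(x)\equiv1\pmod q\}.
\]
In particular, the two operations agree on $P$, and
$H^1(P_\circ,\widehat A)=\Hom(P,\widehat P)$.

Let $x\in N_G(P_\circ)$ and $y\in P$, and write $x\circ y=z\circ x$ with $z\in P$.
Reducing $x+\omega(x)y=z+\omega(z)x$ modulo $q$ shows that $z=\omega(x)y$. So $x$ acts on
$\Hom(P,\widehat P)$ as $\omega(x)^{-2}$. Since it fixes $f|_{P_\circ}$, we obtain
$\omega(x)^2\equiv1\pmod q$. The Frattini argument gives $G=L\,N_G(P_\circ)$, so this
congruence holds for all $x\in G$. If $p=2$, then $G/L$ has odd order and exponent at
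most $2$, whence $L=G$.

Letting $p$ vary, we see that $\omega(G)$ is an elementary abelian $2$-group. As the
Sylow $2$-subgroups of $G$ are cyclic, $|\omega(G)|\leq2$. If $\omega$ is trivial, so
is $Q$. Otherwise, $\ker\omega$ has index two and is closed under addition. Then $n$ is
even, $\ker\omega=2A$, and $\omega(x)=u^x$ for some $u$ with $u^2=1$. We have shown that
$u\equiv1$ modulo the $2$-part of $n$, and $u\equiv\pm1$ modulo each odd prime power
dividing $n$. Hence $n=mk$ with $m$ and $k$ coprime, $k$ even, $u\equiv-1\pmod m$ and
$u\equiv1\pmod k$. This means that $Q\simeq D_{(m,k)}$.
\end{proof}

\subsection{A lower bound for the order}

For a $G$-module $W$, we write $W_G$ for its group of coinvariants. The next lemma rests
on the classical fact that the Fitting ideal of a module is contained in its annihilator.

\begin{lem}
\label{lem:Fitting}
Let $G$ be any finite group, $I$ the augmentation ideal of $\Z G$, and $J\subseteq I$ a
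left ideal of finite index in $I$. Then $J_G$ is finite, and its order is divisible by
$|G^{\ab}|$.
\end{lem}

\begin{proof}
Finiteness follows from the exact sequence $H_1(G,I/J)\to J_G\to I_G$ and the
isomorphism $I_G\simeq G^{\ab}$. The image $\overline J$ of $J$ in $\Z G^{\ab}$ has
finite index in the augmentation ideal, and $J_G$ maps onto $\overline J_{G^{\ab}}$. We may
therefore assume that $G$ is abelian and non-trivial.

Let $R=\Z G$, with augmentation $\varepsilon$, and write $J\simeq R^r/W$ for a submodule
$W$ of $R^r$. Then $J_G\simeq\Z^r/\varepsilon(W)$. As this group is finite, there are
$w_1,\dots,w_r\in W$ whose images form a basis of $\varepsilon(W)$. The element
$d=\det(w_1,\dots,w_r)\in R$ satisfies $|\varepsilon(d)|=|J_G|$.

Multiplying by the adjugate matrix shows that $dR^r\subseteq W$, that is, $dJ=0$. Since
$I/J$ is finite and $R$ is torsion-free, $dI=0$. Thus $d$ is an integer multiple of
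$\sum_{g\in G}g$, and $|G|$ divides $\varepsilon(d)$.
\end{proof}

\begin{thm}
\label{thm:lower}
For every finite skew brace $Q$, the order of $Q^{\ab}$ divides the order of $M_b(Q)$.
In particular, a finite skew brace with trivial Schur multiplier is perfect.
\end{thm}

\begin{proof}
Let $V=A^{\ab}$, and let $I$ be the augmentation ideal of $\Z G$. The canonical map
$G\to V$, $x\mapsto\overline x$, is surjective and satisfies
$\overline{x\circ y}=\overline x+x\cdot\overline y$. Hence $x-1\mapsto\overline x$ defines
a surjective homomorphism of $G$-modules $I\to V$. Its kernel $J$ fits in an exact
sequence
\[
H_1(G,V)\longrightarrow J_G\longrightarrow I_G\longrightarrow V_G\longrightarrow0,
\]
where $I_G\simeq G^{\ab}$ and $V_G=Q^{\ab}$. The image of the first map therefore has order
\[
|Q^{\ab}|\cdot\frac{|J_G|}{|G^{\ab}|}.
\]
By Lemma \ref{lem:Fitting}, the second factor is an integer, so $|Q^{\ab}|$ divides
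$|H_1(G,V)|$. The dual of $H_1(G,V)$ is $H^1(G,\widehat A)$, which embeds in $M_b(Q)$ by
\eqref{eq:Tahara}.
\end{proof}

\begin{rem}
Equality holds for the trivial skew brace $\Z/(n)$. More generally, by
\cite[Corollary 2.14]{LV}, it holds whenever $Q_+$ and $Q_\circ$ are both cyclic.
\end{rem}

\subsection{An upper bound for the order}

\begin{thm}
\label{thm:upper}
Let $Q$ be a finite skew brace.
\begin{enumerate}
\item If $|Q|=\prod_pp^{n_p}$, then $|M_b(Q)|$ divides $\prod_pp^{n_p(3n_p-1)/2}$.
Equality holds for the trivial skew brace $\prod_p(\Z/(p))^{n_p}$.
\item If $|Q|=p^n$, then $|Q'|\,|M_b(Q)|\leq p^{n(3n-1)/2}$. Moreover,
$|M_b(Q)|=p^{n(3n-1)/2}$ only if $Q$ is the trivial skew brace $(\Z/(p))^n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(P,H)$ be a Sylow $p$-pair and $n=n_p$. The group $H$ can be generated by $n$
elements, and a $1$-cocycle is determined by its values on generators. Hence
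$|H^1(H,\widehat P)|\leq p^{n^2}$. By \eqref{eq:Tahara} and Lemma \ref{lem:classical}(2),
\[
|M(P,H)|\leq p^{n^2+n(n-1)/2}=p^{n(3n-1)/2}.
\]
For $Q=\prod_p(\Z/(p))^{n_p}$ we have $\Lambda_Q=Q\times Q$. The $p$-part of
$|M(\Lambda_Q)|/|M(Q_\circ)|$ is then $p^{\binom{2n}2-\binom n2}=p^{n(3n-1)/2}$.

(2) Let $d\leq n$ be the minimal number of generators of $G$. There are at most
$|A^{\ab}|^d$ cocycles $G\to\widehat A$. The number of coboundaries is
$[\widehat A:\widehat A^G]=|A^{\ab}|/|Q^{\ab}|$. Therefore
\begin{align*}
|Q'|\,|M_b(Q)|&\leq|Q'|\,|Q^{\ab}|\,|A^{\ab}|^{d-1}|M(A)|\\
&=|A^{\ab}|^d\,|[A,A]|\,|M(A)|\leq p^{nd+n(n-1)/2}.
\end{align*}
This proves the inequality. If $|M_b(Q)|=p^{n(3n-1)/2}$, then $Q'=0$ and $d=n$, so $Q$ is
an elementary abelian group.
\end{proof}

\begin{cor}
\label{cor:Wiegold}
Let $E$ be a skew brace, possibly infinite, whose annihilator has finite index $t$.
Let $s$ be the number of prime factors of $t$, counted with multiplicity. Then
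\[
|E'|\leq t^{(3s-1)/2}.
\]
\end{cor}

\begin{proof}
Put $K=\Ann E$ and $Q=E/K$. By \eqref{eq:HS}, the characters in $\ker\Tra$ are trivial on
$K\cap E'$. So the dual of $K\cap E'$ is a quotient of $\Img\Tra$, and
\[
|E'|=|Q'|\,|K\cap E'|\leq|Q'|\,|M_b(Q)|.
\]
If $t$ is a prime power, apply Theorem \ref{thm:upper}(2). Otherwise $t=\prod_pp^{n_p}$
with $n_p\leq s-1$ for all $p$, and Theorem \ref{thm:upper}(1) gives
$|E'|\leq\prod_pp^{n_p(3n_p+1)/2}\leq t^{(3s-2)/2}$.
\end{proof}

\begin{rem}
The bound is attained for every prime power $t=p^n$. Indeed, a Schur cover $E$ of the
trivial skew brace $(\Z/(p))^n$, which exists by \cite[Theorem 3.4]{LV}, has
$|E'|=p^{n(3n-1)/2}$. The index of $\Ann E$ divides $p^n$, and by the corollary it cannot
be smaller. For comparison, the bound in terms of $t$ alone given by
\cite[Theorem C]{BEKP} is $t^{2\log_pt-1}$, where $p$ is the least prime divisor of $t$.
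\end{rem}

\section{Schur covers}

We return to arbitrary skew braces. With \eqref{eq:UCT} available, the proofs of
Theorems \ref{thm:existence} and \ref{thm:isoclinism} follow the treatment of infinite
groups in \cite{BT}.

\begin{defn}
An annihilator extension $0\to K\to E\to Q\to0$ is a \emph{stem extension} if
$K\subseteq E'$. It is a \emph{Schur cover} if its transgression is bijective. Two
extensions of $Q$ are \emph{isomorphic over $Q$} if there is an isomorphism between them
that commutes with the projections to $Q$.
\end{defn}

\begin{lem}
\label{lem:h}
An annihilator extension with class $c\in H_b^2(Q,K)$ is a stem extension if and only if
$h(c)\colon H_2^b(Q)\to K$ is surjective. It is a Schur cover if and only if $h(c)$ is
bijective.
\end{lem}

\begin{proof}
By naturality, $h(\chi_*c)=\chi\,h(c)$ for $\chi\in\widehat K$. Thus $\Tra$ is the dual of
$h(c)$, which proves the second claim. By \eqref{eq:HS}, $\Tra$ is injective if and only if
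every homomorphism $E\to\C^\times$ is trivial on $K$. Since characters separate the points
of $E^{\ab}$, this is equivalent to $K\subseteq E'$.
\end{proof}

In particular, the Schur covers of a finite skew brace $Q$ are the stem extensions with
kernel isomorphic to $M_b(Q)$. So our definition extends \cite[Definition 3.1]{LV}.

\begin{thm}
\label{thm:existence}
Every skew brace $Q$ has a Schur cover. The Schur covers of $Q$, up to isomorphism over
$Q$, are in bijection with $\Ext(Q^{\ab},H_2^b(Q))$. Every stem extension of $Q$ is a
quotient, over $Q$, of a Schur cover.
\end{thm}

\begin{proof}
Let $H=H_2^b(Q)$ and $\mathcal T=\{c\in H_b^2(Q,H):h(c)=\id\}$. By \eqref{eq:UCT},
$\mathcal T$ is a coset of $\Ext(Q^{\ab},H)$, and in particular it is non-empty. Its
elements define Schur covers by Lemma \ref{lem:h}.

Annihilator extensions with classes $c$ and $c_1$ are isomorphic over $Q$ if and only if
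$c_1=\kappa_*c$ for an isomorphism $\kappa$ between their kernels. In that case
$h(c_1)=\kappa\,h(c)$. So a Schur cover with class $c$ is isomorphic over $Q$ to the
extension defined by exactly one element of $\mathcal T$, namely $(h(c)^{-1})_*c$. This
gives the bijection.

Let $c\in H_b^2(Q,K)$ be the class of a stem extension, so that $\kappa=h(c)$ is
surjective. Choose $c_0\in\mathcal T$. Then $c\,(\kappa_*c_0)^{-1}$ lies in
$\ker h=\Ext(Q^{\ab},K)$. Since $\Ext(Q^{\ab},-)$ preserves surjections, $c=\kappa_*c_1$ for
some $c_1=\overline{(\alpha,\mu)}\in\mathcal T$. The required surjection is
\[
H\times_{(\alpha,\mu)}Q\to K\times_{(\kappa\alpha,\kappa\mu)}Q,\qquad(k,x)\mapsto(\kappa(k),x).\qedhere
\]
\end{proof}

\begin{exa}
For the trivial skew brace $\Z$ we have $\Lambda_\Z=\Z^2$, so $H_2^b(\Z)\simeq\Z$ and
$M_b(\Z)\simeq\C^\times$. By Lemma \ref{lem:h}, no stem extension has kernel $M_b(\Z)$. This
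is why the definition of \cite{LV} cannot be used verbatim. The unique Schur cover of $\Z$
has additive group $\Z^2$ and $(k,x)\circ(l,y)=(k+l+xy,x+y)$.
\end{exa}

\begin{cor}
\label{cor:number}
Let $Q$ be a finite skew brace with $Q^{\ab}\simeq\prod_i\Z/(n_i)$ and
$M_b(Q)\simeq\prod_j\Z/(m_j)$. Up to isomorphism over $Q$, there are exactly
$\prod_{i,j}\gcd(n_i,m_j)$ Schur covers of $Q$. This number is a multiple of $|Q^{\ab}|$, and
it equals one if and only if $Q$ is perfect.
\end{cor}

\begin{proof}
The product is the order of $\Ext(Q^{\ab},H_2^b(Q))$. By Theorem \ref{thm:lower}, each $n_i$
divides $\prod_jm_j$, and hence it divides $\prod_j\gcd(n_i,m_j)$. The assertions follow.
\end{proof}

\begin{rem}
In \cite[Theorem 3.14]{LV}, the same product is an upper bound for the number of covers up
to abstract isomorphism. That number, which we do not determine, can be smaller: for
$Q=\Z/(p)$ it is two \cite[Example 3.5]{LV}, while the product is $p$.
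\end{rem}

Following \cite{LViso}, skew braces $E$ and $E_1$ are \emph{isoclinic} if there are
isomorphisms $E/\Ann E\to E_1/\Ann E_1$ and $E'\to E_1'$ that are compatible with the maps
induced by $(u,v)\mapsto[u,v]_+$ and $(u,v)\mapsto u*v$.

\begin{thm}
\label{thm:isoclinism}
For an arbitrary skew brace $Q$, all Schur covers of $Q$ are isoclinic.
\end{thm}

\begin{proof}
Keep the notation of the proof of Theorem \ref{thm:existence}, and let $E$ and $E_1$ be
covers with classes $c,c_1\in\mathcal T$. Choose an embedding $\iota$ of $H$ in a divisible
abelian group $D$. Since $\Ext(Q^{\ab},D)=0$ and $h(\iota_*c)=\iota=h(\iota_*c_1)$, we have
$\iota_*c=\iota_*c_1$. Let $X$ be the annihilator extension of $Q$ by $D$ with this class.
Then $X$ contains copies of $E$ and $E_1$, and $X=D+E=D+E_1$.

As $D\subseteq\Ann X$, for all $d,e\in D$ and $u,v\in X$ we have
\[
[d+u,e+v]_+=[u,v]_+,\qquad(d+u)*(e+v)=u*v.
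\]
Hence $E'=X'$ and $\Ann E=E\cap\Ann X$. The inclusion induces an isomorphism
$E/\Ann E\to X/\Ann X$, which together with the identity of $E'$ is an isoclinism. The
same holds for $E_1$, so $E$ and $E_1$ are isoclinic.
\end{proof}

\section{Representation theory}

Let $Q$ be a skew brace and $W$ a non-zero complex vector space. As in
\cite[Definition 4.1]{LV}, a \emph{representation} of $Q$ on $W$ consists of homomorphisms
$\beta\colon Q_+\to\GL(W)$ and $\rho\colon Q_\circ\to\GL(W)$ satisfying
\[
\beta(x\circ y)=\rho(x)\beta(y)\rho(x)^{-1}\beta(x).
\]
Replacing $\GL(W)$ by $\PGL(W)$ gives the notion of a \emph{projective representation}. We
allow $W$ to have any dimension. When $Q$ is finite, everything below remains true if only
finite-dimensional spaces are considered.

\begin{defn}
Let $\pi\colon E\to Q$ be a skew brace homomorphism. A projective representation
$(\beta,\rho)$ of $Q$ on $W$ \emph{lifts} to $E$ if $(\beta\pi,\rho\pi)$ is induced by a
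representation of $E$ on $W$.
\end{defn}

The defining relation can be written as $\beta(\theta_x(y))=\rho(x)\beta(y)\rho(x)^{-1}$. It
says exactly that $(a,x)\mapsto\beta(a)\rho(x)$ is a homomorphism on $\Lambda_Q$; for linear
representations this was observed in \cite{KT,RU}. A projective representation of $Q$
therefore has a class in $M(\Lambda_Q)$. By Proposition \ref{pro:comparison}, we write it as
\[
(c,\eta)\in M_b(Q)\times M(Q_\circ),
\]
where $\eta$ is the class of $\rho$. Every pair occurs, as one sees from the regular modules
of the twisted group algebras of $\Lambda_Q$.

\begin{rem}
\label{rem:alphamu}
An \emph{$(\alpha,\mu)$-representation} in the sense of \cite{LV} is a projective
representation with normalized representatives $T,U\colon Q\to\GL(W)$ such that
\begin{gather*}
T(x)T(y)=\alpha(x,y)T(x+y),\qquad U(x)U(y)=\mu(x,y)U(x\circ y),\\
U(x)T(y)U(x)^{-1}T(x)=\mu(x,y)T(x\circ y).
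\end{gather*}
The cocycle of $(a,x)\mapsto T(a)U(x)$ is then the product of \eqref{eq:cocycle} and
$\mu(x,y)$. So the class has the special form $(c,\delta_\circ(c))$, with
$c=\overline{(\alpha,\mu)}$.
\end{rem}

\begin{lem}
\label{lem:lift}
Let $\pi\colon E\to Q$ be a skew brace homomorphism. A projective representation of $Q$ with
class $(c,\eta)$ lifts to $E$ if and only if $\pi^*c=1$ in $M_b(E)$ and $\pi^*\eta=1$ in
$M(E_\circ)$.
\end{lem}

\begin{proof}
A lift is the same as a lift to $\GL(W)$ of the composite $\Lambda_E\to\Lambda_Q\to\PGL(W)$.
It exists if and only if the class of this composite in $M(\Lambda_E)$ is trivial. By the
naturality in Proposition \ref{pro:comparison}, that class is $(\pi^*c,\pi^*\eta)$.
\end{proof}

\begin{thm}
\label{thm:lift}
Let $(\beta,\rho)$ be a projective representation of an arbitrary skew brace $Q$. The
following are equivalent:
\begin{enumerate}
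\item It lifts to every Schur cover of $Q$.
\item It lifts to some annihilator extension of $Q$.
\item The class of $\rho$ lies in the image of $\delta_\circ\colon M_b(Q)\to M(Q_\circ)$.
\end{enumerate}
Furthermore, all projective representations of $Q$ lift to a given annihilator extension if
and only if its transgression and $\delta_\circ$ are both surjective.
\end{thm}

\begin{proof}
Let $E=K\times_{(\alpha,\mu)}Q$. By \eqref{eq:HS}, the kernel of $M_b(Q)\to M_b(E)$ is
$\Img\Tra$. By the five-term exact sequence of the central extension $E_\circ\to Q_\circ$,
the kernel of $M(Q_\circ)\to M(E_\circ)$ is
\[
\{\overline{\chi\mu}:\chi\in\widehat K\}=\delta_\circ(\Img\Tra).
\]
By Lemma \ref{lem:lift}, a projective representation with class $(c,\eta)$ lifts to $E$ if
and only if $c\in\Img\Tra$ and $\eta\in\delta_\circ(\Img\Tra)$. This gives
(2)$\Rightarrow$(3)$\Rightarrow$(1). Since every pair $(c,\eta)$ occurs, it also gives the
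last assertion. Finally, (1)$\Rightarrow$(2) follows from Theorem \ref{thm:existence}.
\end{proof}

By Remark \ref{rem:alphamu}, the $(\alpha,\mu)$-representations of any skew brace lift to all
of its Schur covers. For finite skew braces this is proved in \cite[Theorem 4.21]{LV}. The
next example shows that the lifting property in that theorem must be understood as referring
to $(\alpha,\mu)$-representations, and not to all projective representations.

\begin{exa}
\label{exa:56}
Let $Q=\F_8\times\F_8^\times$ with
\[
(a,s)+(b,t)=(a+sb,st),\qquad(a,s)\circ(b,t)=(a+b,st).
\]
The map $(b,t)\mapsto-(a,s)+(a,s)\circ(b,t)=(s^{-1}b,t)$ is additive, so $Q$ is a skew brace
of order $56$.

We claim that $M(Q_+)=1$. Its $7$-part is trivial, since the Sylow $7$-subgroups are cyclic.
Its $2$-part embeds in the group of $\F_8^\times$-invariant alternating forms on the
$\F_2$-vector space $\F_8$. Such a form has non-zero radical, because the dimension is odd.
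The radical is $\F_8^\times$-invariant, so the form is zero. This proves the claim.

Since $Q_+^{\ab}\simeq\Z/(7)$, Theorem \ref{thm:exponent} shows that $M_b(Q)$ is killed by
$7$. On the other hand, $M(Q_\circ)\simeq(\Z/(2))^3$. Hence $\delta_\circ$ is trivial. Let
$\beta\colon Q_+\to\PGL_2(\C)$ be trivial, and let $\rho$ map $Q_\circ$ onto the four-group
generated by the images of
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These matrices do not commute and $Q_\circ$ is abelian, so the class of $\rho$ is non-trivial.
By Theorem \ref{thm:lift}, the projective representation $(\beta,\rho)$ lifts to no
annihilator extension of $Q$.
\end{exa}

The obstruction disappears if the kernel is only required to be an abelian group.

\begin{pro}
\label{pro:dominate}
Let $Q$ be a skew brace and $\widetilde G$ a central extension of the group $Q_\circ$ by $K$.
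There is a surjective skew brace homomorphism $\pi\colon N\to Q$ such that
$\pi\colon N_\circ\to Q_\circ$ factors through $\widetilde G$, and whose kernel is the trivial
skew brace on the group $K^Q$ of all maps $Q\to K$.
\end{pro}

\begin{proof}
Put $\Lambda=\Lambda_Q$. The map $x\mapsto(-x,x)$ is an isomorphism from $Q_\circ$ onto a
subgroup $\Delta$ of $\Lambda$, because
\[
(-x,x)(-y,y)=(-x-\theta_x(y),x\circ y)=(-(x\circ y),x\circ y).
\]
We use it to regard $\widetilde G$ as an extension of $\Delta$. Note that
$\Lambda=\Delta Q_\circ$ and $\Delta\cap Q_\circ=1$.

Let $L$ be the $\Lambda$-module of all maps $\Delta\backslash\Lambda\to K$. By Shapiro's lemma
\cite[III.6.2]{Brown}, restriction followed by evaluation at the coset $\Delta$ is an
isomorphism $H^2(\Lambda,L)\to H^2(\Delta,K)$. Let $X$ be the extension of $\Lambda$ by $L$
that corresponds to $\widetilde G$, and let $Y\leq X$ be the preimage of $\Delta$. Then
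$\widetilde G$ is the pushout of $Y$ along the evaluation map, so $Y\to\Delta$ factors through
$\widetilde G$.

The subgroup $Q_\circ$ acts regularly on $\Delta\backslash\Lambda$. As a $Q_\circ$-module,
$L\simeq K^Q$ is therefore coinduced from the trivial subgroup, and $H^2(Q_\circ,L)=0$. Hence
$X$ splits over $Q_\circ$. We can write $X=N\rtimes Q_\circ$, where $N$ is the preimage of
$Q_+$, and the projection $\pi\colon N\to Q_+$ is equivariant with kernel $L$.

By Lemma \ref{lem:construction}, $N$ is a skew brace with $u\circ v=\pi(u)\cdot v+u$, and
$\pi$ is a skew brace homomorphism. The two operations agree on the abelian group $L$. In $X$
we have
\[
(-u,\pi(u))(-v,\pi(v))=(-(u\circ v),\pi(u\circ v)).
\]
So $u\mapsto(-u,\pi(u))$ is a homomorphism $N_\circ\to Y$ lying over the isomorphism
$Q_\circ\to\Delta$. Composing it with $Y\to\widetilde G$ completes the proof.
\end{proof}

\begin{thm}
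\label{thm:liftall}
For every skew brace $Q$ there is an exact sequence of skew braces
\[
0\longrightarrow L\longrightarrow F\longrightarrow Q\longrightarrow0,
\]
with $L$ an abelian group, such that every projective representation of $Q$ lifts to $F$. If
$Q$ is finite, one can take $|L|=|M_b(Q)|\,|M(Q_\circ)|^{|Q|}$.
\end{thm}

\begin{proof}
Let $K=H_2(Q_\circ,\Z)$. By the universal coefficient theorem, there is a central extension
$\widetilde G$ of $Q_\circ$ by $K$ whose class maps to $\id\in\Hom(K,K)$. Its transgression
$\widehat K\to M(Q_\circ)$ is bijective, so the inflation $M(Q_\circ)\to M(\widetilde G)$ is
trivial. Let $N\to Q$ be the extension given by Proposition \ref{pro:dominate}, and let
$E\to Q$ be a Schur cover.

Let $F=E\times_QN$ be the fiber product. It maps onto $Q$, and the kernel is the abelian group
$L\simeq H_2^b(Q)\times K^Q$, which has the stated order if $Q$ is finite. The map
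$M_b(Q)\to M_b(F)$ factors through $M_b(E)$, so it is trivial by \eqref{eq:HS}. The map
$M(Q_\circ)\to M(F_\circ)$ factors through $M(\widetilde G)$, so it is trivial as well. By
Lemma~\ref{lem:lift}, every projective representation of $Q$ lifts to $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEKP}
A.~Ballester-Bolinches, R.~Esteban-Romero, L.~A. Kurdachenko, and P.~P\'erez-Altarriba.
Analogues of Gr\"un's lemma and Baer's theorem for skew left braces. arXiv:2606.26286.

\bibitem{Berkovich}
Y.~Berkovich. \emph{Groups of prime power order. Vol.~1}. Walter de Gruyter, Berlin, 2008.

\bibitem{BT}
F.~R. Beyl and J.~Tappe. \emph{Group extensions, representations, and the Schur multiplicator}.
Lecture Notes in Math. 958. Springer, 1982.

\bibitem{Brown}
K.~S. Brown. \emph{Cohomology of groups}. Graduate Texts in Math. 87. Springer, 1982.

\bibitem{GLV}
M.~Gran, T.~Letourmy, and L.~Vendramin. Hopf formulae for homology of skew braces. arXiv:2409.18056.

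\bibitem{Green}
J.~A. Green. On the number of automorphisms of a finite group.
\emph{Proc. Roy. Soc. London Ser. A}, 237:574--581, 1956.

\bibitem{GV}
L.~Guarnieri and L.~Vendramin. Skew braces and the Yang--Baxter equation.
\emph{Math. Comp.}, 86:2519--2534, 2017.

\bibitem{KRY}
A.~Kanrar, C.~Roelants, and M.~K. Yadav. Central series' and ($n$)-isoclinism of skew left braces.
arXiv:2503.10313.

\bibitem{Kar}
G.~Karpilovsky. \emph{The Schur multiplier}. Oxford University Press, 1987.

\bibitem{KT}
Y.~Kozakai and C.~Tsang. Representation theory of skew braces. arXiv:2405.08662.

\bibitem{Let}
T.~Letourmy. Homology and modules of Yetter--Drinfeld braces. arXiv:2612.05564.

\bibitem{LViso}
T.~Letourmy and L.~Vendramin. Isoclinism of skew braces.
\emph{Bull. Lond. Math. Soc.}, 55:2891--2906, 2023.

\bibitem{LV}
T.~Letourmy and L.~Vendramin. Schur covers of skew braces. arXiv:2302.03970.

\bibitem{RU}
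N.~Rathee and A.~Udeep. Representations of skew braces. arXiv:2408.03766.

\bibitem{RY}
N.~Rathee and M.~K. Yadav. Skew brace extensions, second cohomology and complements.
arXiv:2601.12371.

\bibitem{Rump}
W.~Rump. Braces, radical rings, and the quantum Yang--Baxter equation.
\emph{J. Algebra}, 307:153--170, 2007.

\bibitem{Tahara}
K.~Tahara. On the second cohomology groups of semidirect products.
\emph{Math. Z.}, 129:365--379, 1972.

\bibitem{Wiegold}
J.~Wiegold. Multiplicators and groups with finite central factor-groups.
\emph{Math. Z.}, 89:345--347, 1965.

\end{thebibliography}

\end{document}
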